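\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ihat}{{\widehat{I}}}
\newcommand{\Itil}{{\widetilde{I}}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}

\begin{document}
\title{Fundamental Weights and the Periodic Auslander--Reiten Quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
A Coxeter element $C$ can be written as a product of simple reflections for
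many different choices of a simple root system $\Pi$. Kirillov and Thind
\cite{KT} showed that, for a simply-laced root system $R$, all these choices
lead to one and the same bijection between $R$ and the periodic
Auslander--Reiten quiver $\Ihat\subset I\times\Z_{2h}$. They then read off
from $\Ihat$ the possible choices of $\Pi$, the root lattice, the inner
product and the positive roots.

Their proof joins two choices of $\Pi$ by a chain of reflections at sinks and
sources, and checks that each step preserves the bijection. It rests on two
substantial theorems: every $C$-orbit in $R$ has $h$ elements
\cite{kostant,steinberg,bourbaki}, and the centralizer of $C$ is generated by
$C$ \cite{springer}. The usual proofs of both go through the eigenvalue
$e^{2\pi\sqrt{-1}/h}$ of $C$. The recent study of these chains of reflections
in \cite{melliti} also takes the centralizer theorem as an input.

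In this paper we give a proof which needs neither theorem and no chain of
reflections. For a root $\al$, the vector $(1+C)(1-C)^{-1}\al$ is a sum of
fundamental weights of a single Weyl chamber, and such a sum determines its
terms. Applying $1-C$ to the terms gives the roots that follow $\al$ in
$\Ihat$. Thus the arrows depend on $C$ alone, and the main theorem of
\cite{KT} (Theorem~\ref{t:main} below) follows at once. Only the textbook
facts listed in Section~\ref{s:prelim} are used, and none of them concerns
Coxeter elements. The two theorems quoted above come out as corollaries.

We also prove the accompanying descriptions of the simple root systems, the
root lattice, the Euler form, the positive roots and the longest element, with
no case analysis. The last section makes the comparison with representations
of quivers; it is the only place where results about representations are
quoted.

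Several ingredients are taken from earlier work. Proposition~\ref{p:beta} and
the sign-change argument in Theorem~\ref{t:orbits} are classical; see
\cite[\S 8]{kostant}, \cite[Ch.~VI, \S 1, Proposition~33]{bourbaki} and, for
the computation as given here, \cite[Lemma~2.1]{YZ}. Zelikson \cite{zelikson}
passed linearly from roots to weights in order to place the Auslander--Reiten
quiver of a fixed orientation inside the Coxeter complex. The relation among
weights in Proposition~\ref{p:key} is an additive form of the primitive
exchange relations of \cite[Theorem~1.5]{YZ}, and recovering summands from a
sum is familiar from cluster expansions \cite{FZ,stella}. The step we have not
found in the literature is Proposition~\ref{p:sigma}, together with its use in
place of the two theorems above. The applications from Lemma~\ref{l:raise}
onwards follow the outline of \cite{KT}, where many of the underlying ideas
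are attributed to Ocneanu.

Our notation is that of \cite{KT}:

$R\subset E$---an irreducible simply-laced root system of rank $r$ spanning a
Euclidean space $E$, with $(\al,\al)=2$ for $\al\in R$

$W$---its Weyl group; $Q(R)$, $P(R)$---its root and weight lattices

$C\in W$---a fixed Coxeter element

$h$---the order of $C$

\section{Motivation: type $A$}
This section only illustrates the argument and is not needed later.

Let $R=\{e_a-e_b\mid a\ne b\in\Z_N\}$ and $Ce_a=e_{a+1}$. Modulo
$e_1+\dots+e_N$, the $W$-orbit of the $i$-th fundamental weight consists of
the vectors $e_S=\sum_{a\in S}e_a$ with $|S|=i$. Two such weights belong to a
common chamber when one set contains the other. The vector $(1-C)e_S$ is a root
exactly when $S$ is an arc $\{a,a+1,\dots,b-1\}$, and this root is $e_a-e_b$.
Now
$$
(1+C)e_S=e_S+e_{S+1}=e_{S\cap(S+1)}+e_{S\cup(S+1)}.
$$
The two sets on the right are nested, so they can be recovered from the sum.
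Applying $1-C$ to the two terms gives $e_{a+1}-e_b$ and $e_a-e_{b+1}$. When
non-zero, these are the heads of the arrows that leave $e_a-e_b$ in the
Auslander--Reiten quiver. No simple roots were chosen in finding them.

\section{Preliminaries}\label{s:prelim}
We assume $r\ge2$. For $r=1$ we have $C=-1$, both $R$ and $\Ihat$ have two
elements, and all the theorems below hold by inspection.

The group $W$ acts simply transitively on simple root systems. We may
therefore index the simple roots $\al_i^\Pi$, the simple reflections $s_i^\Pi$
and the fundamental weights $\om_i^\Pi$ of all of them by one set $I$, in such
a way that
$$
\al_i^{w\Pi}=w\al_i^\Pi,\qquad s_i^{w\Pi}=ws_i^\Pi w^{-1},\qquad
\om_i^{w\Pi}=w\om_i^\Pi.
$$
The superscript is omitted when $\Pi$ is clear. The Dynkin diagram is a tree
with vertex set $I$, and $i\sim j$ means that $i$ and $j$ are adjacent. From
$(\om_i,\al_j)=\delta_{ij}$ we get $s_i\om_j=\om_j-\delta_{ij}\al_i$ and
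$\al_i=2\om_i-\sum_{j\sim i}\om_j$, so
\begin{equation}\label{e:basic}
\om_i+s_i\om_i=\sum_{j\sim i}\om_j.
\end{equation}
We use two more standard facts
\cite[\S 10.2, Lemma~B and \S 13.2, Lemma~A]{humphreys}.
\begin{itemize}
\item[(F1)] The only positive root that $s_i$ makes negative is $\al_i$.
\item[(F2)] For $w\in W$, the vector $\om_j-w\om_j$ is a non-negative
combination of simple roots.
\end{itemize}

\begin{lemma}\label{l:sum}
Let $\Pi,\Pi'$ be any two simple root systems.
\begin{enumerate}
\item If $\om_i^\Pi=\om_j^{\Pi'}$, then $i=j$.
\item If $S\subset I$ and $\sum_{j\in S}\om_j^\Pi=\sum_{j\in S}\om_j^{\Pi'}$,
then $\om_j^\Pi=\om_j^{\Pi'}$ for all $j\in S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\Pi'=w\Pi$. In (1), the vectors $\om_j-w\om_j=\om_j-\om_i$ and
$\om_i-w^{-1}\om_i=\om_i-\om_j$ add up to zero. In (2), the vectors
$\om_j-w\om_j$, $j\in S$, add up to zero. In both cases (F2) forces each
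vector to vanish.
\end{proof}

\section{Coxeter element and fundamental weights}

\begin{defi}
A simple root system $\Pi$ is \emph{compatible} with $C$ if $C$ is the product
of the $s_i^\Pi$, $i\in I$, in some order. Given such a product, we orient the
edge $i\sim j$ as $i\to j$ if $s_i$ stands to the left of $s_j$. We write
$i\preceq j$ if an oriented path, possibly of length zero, leads from $i$ to
$j$.
\end{defi}

Compatible systems exist by the definition of a Coxeter element. For each of
them put
$$
\be_i^\Pi=(1-C)\om_i^\Pi.
$$

\begin{prop}\label{p:beta}
Let $\Pi$ be compatible with $C$.
\begin{enumerate}
\item Each $\be_i$ is a root. Every positive root $\al$ with $C^{-1}\al$
negative is one of the $\be_i$.
\item $\be_i=\sum_{j\preceq i}\al_j$. Hence the $\be_i$ form a basis of
$Q(R)$, and $1-C$ is invertible and maps $P(R)$ onto $Q(R)$.
\end{enumerate}
\end{prop}
\begin{proof}
Number $I$ so that $C=s_1\cdots s_r$. Since $s_j$ fixes $\om_i$ for $j\ne i$,
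we have $C\om_i=\om_i-s_1\cdots s_{i-1}\al_i$. So
$\be_i=s_1\cdots s_{i-1}\al_i$ is a root. For $\al$ as in (1), take the first
$i$ for which $s_i\cdots s_1\al$ is negative. Then
$s_{i-1}\cdots s_1\al=\al_i$ by (F1), that is, $\al=\be_i$. Finally,
$$
\be_i-\al_i=\sum_{j<i}s_1\cdots s_{j-1}(s_j\al_i-\al_i)=\sum_{j\to i}\be_j,
$$
which gives (2) by induction on $i$, because $I$ is a tree.
\end{proof}

By (2), our $\be_i$ are the roots so denoted in \cite{KT}. Also, an edge is
oriented as $j\to i$ exactly when $\al_j$ occurs in $\be_i$, so the
orientation depends only on $C$ and $\Pi$. For $j\sim i$, put
$$
\ga_{ij}^\Pi=\begin{cases}\be_j^\Pi&\text{if }i\to j,\\
C\be_j^\Pi&\text{if }j\to i.\end{cases}
$$

\begin{prop}\label{p:key}
For every compatible $\Pi$ and every $i\in I$ there is a simple root system
$\Pi'$ such that
\begin{equation}\label{e:key}
(1+C)\om_i^\Pi=\sum_{j\sim i}\om_j^{\Pi'},\qquad
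\ga_{ij}^\Pi=(1-C)\om_j^{\Pi'}\quad(j\sim i).
\end{equation}
\end{prop}
\begin{proof}
With the same numbering, let $u=s_1\cdots s_{i-1}$ and $\Pi'=u\Pi$. Then
$u\om_j=\om_j$ for $j\ge i$ and $u\om_j=C\om_j$ for $j<i$, which gives the
second formula. Since $us_i\om_i=C\om_i$, the first is obtained by applying
$u$ to \eqref{e:basic}.
\end{proof}

\section{$C$-orbits and maps between them}
Put $R_i=R\cap(1-C)W\om_i$. These sets do not depend on $\Pi$ and are stable
under $C$. They are pairwise disjoint by Lemma~\ref{l:sum}(1), as $1-C$ is
invertible.

\begin{thm}\label{t:orbits}
The sets $R_i$, $i\in I$, are the $C$-orbits in $R$. For every compatible
$\Pi$, the root $\be_i^\Pi$ is the unique positive $\al\in R_i$ with
$C^{-1}\al$ negative.
\end{thm}
\begin{proof}
The sum of the roots in an orbit is fixed by $C$, so it is zero. Each orbit
therefore contains roots of both signs, and hence a positive $\al$ with
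$C^{-1}\al$ negative. By Proposition~\ref{p:beta}, any such $\al$ is some
$\be_j$. Since $\be_j\in R_j$ and the $R_j$ are disjoint and $C$-stable, both
claims follow.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{p:sigma}
For $i\sim j$ there is a map $\si_{ij}\colon R_i\to R_j$ such that
$\si_{ij}(\be_i^\Pi)=\ga_{ij}^\Pi$ for all compatible $\Pi$ simultaneously. It
commutes with $C$ and is onto.
\end{prop}
\begin{proof}
The root $\be_i^\Pi$ determines $\om_i^\Pi=(1-C)^{-1}\be_i^\Pi$, and hence the
sum in \eqref{e:key}. By Lemma~\ref{l:sum}(2) it determines each term
$\om_j^{\Pi'}$, and hence $\ga_{ij}^\Pi$. So the rule
$\be_i^\Pi\mapsto\ga_{ij}^\Pi$ is unambiguous.

If $\Pi$ is compatible, then so is $C^k\Pi$, with the same orientation, and
passing to it applies $C^k$ to both $\be_i$ and $\ga_{ij}$. Thus $\si_{ij}$ is
defined on the whole orbit $R_i$ and commutes with $C$. It is onto because
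$R_j$ is a single orbit.
\end{proof}

\begin{cor}\label{c:free}
Every $C$-orbit in $R$ has $h$ elements.
\end{cor}
\begin{proof}
Both $\si_{ij}$ and $\si_{ji}$ are onto and $I$ is connected, so all orbits
have the same size. This size is the order of $C$ as a permutation of $R$,
which is $h$ because $R$ spans $E$.
\end{proof}

\section{Periodic Auslander--Reiten quiver}
Fix $p\colon I\to\{0,1\}$ taking different values at adjacent vertices. The
quiver $\Ihat$ has vertex set
$$
\Ihat=\{(i,n)\in I\times\Z_{2h}\mid n\equiv p(i)\bmod 2\}
$$
and an arrow $(i,n)\to(j,n+1)$ whenever $i\sim j$. Let $\tau(i,n)=(i,n+2)$. To
fix the origin of the second coordinate, choose, as in \cite{KT}, a vertex
$i_0\in I$ and a bijection $\Phi_0$ from $R_{i_0}$ to the set of vertices
$(i_0,n)$ with $\Phi_0C=\tau\Phi_0$. This is possible by
Corollary~\ref{c:free}.

We can now prove the main theorem, which combines Theorems 5.4 and 5.5 of
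\cite{KT}.

\begin{thm}\label{t:main}
For each compatible $\Pi$ there is exactly one bijection
$\Phi\colon R\to\Ihat$ such that
\begin{enumerate}
\item $\Phi(C\al)=\tau\Phi(\al)$ for all $\al\in R$;
\item $\Phi(\be_i^\Pi)=(i,h^\Pi(i))$ for some function
$h^\Pi\colon I\to\Z_{2h}$;
\item $h^\Pi(j)=h^\Pi(i)+1$ whenever $i\to j$ in the orientation given by
$\Pi$;
\item $\Phi$ extends $\Phi_0$.
\end{enumerate}
This bijection is the same for all compatible $\Pi$.
\end{thm}
\begin{proof}
Condition (4) prescribes $h^\Pi(i_0)$. As $I$ is a tree, exactly one function
with this value satisfies (3), and it has the parity of $p$. The conditions
then amount to
$$
\Phi(C^k\be_i^\Pi)=(i,h^\Pi(i)+2k),
$$
which defines a bijection by Theorem~\ref{t:orbits} and
Corollary~\ref{c:free}.

For either orientation of an edge $i\sim j$, we have
$\Phi(\ga_{ij}^\Pi)=(j,h^\Pi(i)+1)$. Applying powers of $C$, we obtain
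\begin{equation}\label{e:arrow}
\Phi(\al)=(i,n)\quad\Longrightarrow\quad\Phi(\si_{ij}\al)=(j,n+1).
\end{equation}
The map $\si_{ij}$ is onto and does not depend on $\Pi$. So if the bijections
given by two compatible systems agree on $R_i$, they agree on $R_j$. They
agree on $R_{i_0}$, and $I$ is connected.
\end{proof}

As a first application, we classify the compatible systems.

\begin{defi}
A \emph{height function} is a map $I\to\Z_{2h}$ which has the parity of $p$
and whose values at adjacent vertices differ by $\pm1$. Replacing $\Z_{2h}$ by
$\Z$, here and in the definition of $\Ihat$, gives \emph{integer height
functions} and a quiver $\Itil$.
\end{defi}

Each $h^\Pi$ is a height function, and it determines the orientation given by
$\Pi$ because $2h>2$. Since $I$ is a tree, every height function lifts to an
integer one. For integer height functions $\eta\le\eta'$, consider the full
subquiver
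$$
D(\eta,\eta')=\{(i,n)\in\Itil\mid\eta(i)\le n<\eta'(i)\}.
$$
Call a listing of the vertices of a quiver \emph{admissible} if every arrow
goes from an earlier vertex to a later one. For $D(\eta,\eta')$, listing by
increasing $n$ is admissible.

\begin{lemma}\label{l:raise}
Let $\Pi$ be compatible, let $\eta\le\eta'$ be integer height functions with
$\eta$ lifting $h^\Pi$, and let $(i_1,n_1),\dots,(i_l,n_l)$ be an admissible
listing of $D(\eta,\eta')$. Then $\Pi'=s^\Pi_{i_1}\cdots s^\Pi_{i_l}\Pi$ is
compatible, and $\eta'$ lifts $h^{\Pi'}$.
\end{lemma}
\begin{proof}
We use induction on $l$. If $l=0$, then $\eta=\eta'$. Otherwise let
$(i,n)=(i_1,n_1)$ and $j\sim i$. By admissibility, $(j,n-1)$ is not in
$D(\eta,\eta')$. But $n-1\le\eta'(i)-3<\eta'(j)$, so $n-1<\eta(j)$. By parity,
$$
\eta(j)\ge n+1\ge\eta(i)+1\ge\eta(j).
$$
Hence $n=\eta(i)$, and $i\to j$ for all $j\sim i$.

We can therefore move $s_i$ to the front and write $C=s_iv$, where $v$ is a
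product of the other simple reflections. Then $C=(s_ivs_i)s_i$, so $s_i\Pi$ is
compatible. Its fundamental weights are $s_i\om_i=C\om_i$ and
$s_i\om_j=\om_j$ for $j\ne i$. Thus raising $\eta(i)$ by $2$ gives an integer
height function which lifts $h^{s_i\Pi}$ and is still at most $\eta'$. This
removes just $(i,n)$ from $D(\eta,\eta')$. The induction hypothesis for
$s_i\Pi$ finishes the proof, since
$(s_is_{i_2}s_i)\cdots(s_is_{i_l}s_i)\,s_i\Pi=\Pi'$.
\end{proof}

\begin{thm}\label{t:height}
The map $\Pi\mapsto h^\Pi$ is a bijection from compatible simple root systems
to height functions.
\end{thm}
\begin{proof}
It is injective because $\om_i^\Pi=(1-C)^{-1}\Phi^{-1}(i,h^\Pi(i))$. For
surjectivity, take any compatible $\Pi$ and lift $h^\Pi$ to $\eta$. Lift the
given height function to $\eta'$, add a multiple of $2h$ to ensure
$\eta'\ge\eta$, and apply Lemma~\ref{l:raise}.
\end{proof}

\begin{cor}
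Compatible systems $\Pi,\Pi'$ give the same orientation if and only if
$\Pi'=C^k\Pi$ for some $k$. The centralizer of $C$ in $W$ is generated by $C$.
\end{cor}
\begin{proof}
The orientations agree exactly when $h^{\Pi'}=h^\Pi+2k$ for some $k$, and
$h^\Pi+2k=h^{C^k\Pi}$. If $w$ commutes with $C$, then $w\Pi$ is compatible and
gives the same orientation as $\Pi$. So $w\Pi=C^k\Pi$ and $w=C^k$.
\end{proof}

\section{Root lattice}
Let $Q$ be the abelian group generated by the vertices of $\Ihat$, subject to
the relations
\begin{equation}\label{e:mesh}
(i,n)+(i,n+2)=\sum_{j\sim i}(j,n+1).
\end{equation}

\begin{thm}\label{t:lattice}
The map $\Phi^{-1}$ induces an isomorphism $Q\to Q(R)$. The graph of any
height function is a basis of $Q$.
\end{thm}
\begin{proof}
Every $\al\in R_i$ equals $\be_i^\Pi$ for some compatible $\Pi$, so applying
$1-C$ to the sum in \eqref{e:key} gives $\al+C\al=\sum_{j\sim i}\si_{ij}\al$.
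By \eqref{e:arrow}, this says that $\Phi^{-1}$ respects \eqref{e:mesh}. We
obtain a surjection $Q\to Q(R)\simeq\Z^r$. By \eqref{e:mesh}, the $r$ vertices
with $n\in\{0,1\}$ generate $Q$, so this surjection is an isomorphism. The
last claim follows from Theorem~\ref{t:height} and
Proposition~\ref{p:beta}(2).
\end{proof}

\section{Euler form}
As in \cite{KT2}, we take the formula
$$
\la x,y\ra=((1-C)^{-1}x,y)
$$
as the definition of the \emph{Euler form}. This form is non-degenerate and
$C$-invariant, and it involves no choice of $\Pi$.

\begin{prop}\label{p:euler}
For every compatible $\Pi$ we have $\la\be_i^\Pi,\al_j^\Pi\ra=\delta_{ij}$; in
particular, the Euler form is integral on $Q(R)$. Moreover,
$$
\la x,y\ra+\la y,x\ra=(x,y),\qquad \la x,y\ra=-\la y,C^{-1}x\ra.
$$
\end{prop}
\begin{proof}
The first claim is $(\om_i,\al_j)=\delta_{ij}$. The adjoint of $A=(1-C)^{-1}$
is $A^*=(1-C^{-1})^{-1}=-CA=1-A$. The two identities say that $A+A^*=1$ and
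$A=-A^*C^{-1}$.
\end{proof}

\begin{thm}
Transported by $\Phi$, the Euler form is the unique function
$\Ihat\times\Ihat\to\Z$ which respects \eqref{e:mesh} in its second argument
and satisfies
$$
\la(i,n),(j,n)\ra=\delta_{ij},\qquad
\la(i,n),(j,n+1)\ra=\begin{cases}1&\text{if }i\sim j,\\
0&\text{otherwise.}\end{cases}
$$
Its symmetrization is a positive definite form on $Q$, for which
$\Ihat\subset Q$ is a root system with Dynkin diagram $I$.
\end{thm}
\begin{proof}
Fix $(i,n)$ and take the compatible $\Pi$ whose height function has values in
$\{n,n+1\}$. By Proposition~\ref{p:beta}(2),
$\la\be_i,\be_j\ra=(\om_i,\be_j)$ is $1$ if $i\preceq j$ and $0$ otherwise.
For this $\Pi$, the relation $i\preceq j$ means $j=i$ or $j\sim i$, which
gives the stated values. The relations \eqref{e:mesh} hold by
Theorem~\ref{t:lattice}, and they determine the values at levels
$n+2,n+3,\dots$ in turn. The last claim holds because $\Phi^{-1}$ carries
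$\Ihat$, $Q$ and the symmetrized form to $R$, $Q(R)$ and $(\cdot,\cdot)$.
\end{proof}

\section{Positive roots and the longest element}
Let $\Pi$ be compatible, with positive roots $R_+^\Pi$. Then $-\Pi$ is also
compatible, since it has the same set of simple reflections. Define
$m_i\in\{0,\dots,h-1\}$ by $h^{-\Pi}(i)=h^\Pi(i)+2m_i$, and consider the full
subquiver
$$
\Delta^\Pi=\{(i,h^\Pi(i)+2k)\mid i\in I,\ 0\le k<m_i\}\subset\Ihat.
$$
The second part of the next theorem goes back to B\'edard \cite{bedard}.

\begin{thm}\label{t:positive}
Let $\Pi$ be compatible with $C$.
\begin{enumerate}
\item $\Phi(R_+^\Pi)=\Delta^\Pi$.
\item The quiver $\Delta^\Pi$ has no oriented cycles. For any admissible
listing $(i_1,n_1),\dots,(i_l,n_l)$ of it, $s_{i_1}\cdots s_{i_l}$ is a
reduced expression for the longest element $w_0$.
\end{enumerate}
\end{thm}
\begin{proof}
Go around the orbit $R_i$ by applying $C$ repeatedly. By
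Theorem~\ref{t:orbits} for $\Pi$ and for $-\Pi$, the sign turns positive
exactly at $\be_i^\Pi$ and turns negative exactly at
$\be_i^{-\Pi}=C^{m_i}\be_i^\Pi$. This proves (1) and shows that
$1\le m_i\le h-1$.

Lift $h^\Pi$ to an integer height function $\eta$ and put
$\eta'(i)=\eta(i)+2m_i$. For $i\sim j$, the difference $\eta'(i)-\eta'(j)$ is
$\pm1$ modulo $2h$ and has absolute value at most $2h-3$, so it equals $\pm1$.
Thus $\eta'$ is an integer height function lifting $h^{-\Pi}$. Reduction
modulo $2h$ is a bijection $D(\eta,\eta')\to\Delta^\Pi$. It is also bijective
on arrows, since $(i,n)\in D(\eta,\eta')$ and $j\sim i$ imply
$$
\eta(j)\le n+1\le\eta'(j)<\eta(j)+2h.
$$
In particular, $\Delta^\Pi$ has no oriented cycles. Lemma~\ref{l:raise} and
Theorem~\ref{t:height} now give $s_{i_1}\cdots s_{i_l}\Pi=-\Pi$, so the
product is $w_0$. It is reduced because $l=|R_+^\Pi|$ is the length of $w_0$.
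\end{proof}

Define an automorphism $i\mapsto i^*$ of the diagram by
$\al_{i^*}^{-\Pi}=-\al_i^\Pi$. It does not depend on $\Pi$, since $-1$
commutes with $W$.

\begin{prop}
If $\Phi(\al)=(i,n)$, then $\Phi(-\al)=(i^*,n+h)$.
\end{prop}
\begin{proof}
Take the compatible $\Pi$ with $h^\Pi=p$. We have
$\be_{i^*}^{-\Pi}=-\be_i^\Pi$ and $s_{i^*}^{-\Pi}=s_i^\Pi$, so $i^*\to j^*$
for $-\Pi$ exactly when $i\to j$ for $\Pi$. Hence
$c=h^{-\Pi}(i^*)-h^\Pi(i)$ does not depend on $i$. As $-1$ commutes with $C$,
it acts on $\Ihat$ by $(i,n)\mapsto(i^*,n+c)$. It is an involution, so $c$ is
$0$ or $h$. If $c=0$, then $h^{-\Pi}$ has values in $\{0,1\}$, so
$h^{-\Pi}=p=h^\Pi$, contrary to Theorem~\ref{t:height}.
\end{proof}

\section{Relationship with quiver representations}
Let $\Pi$ be compatible, with orientation $\Om$. For a representation
$X\in\Rep(I,\Om^{op})$ put $\dim X=\sum_i(\dim X_i)\al_i$. The indecomposable
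projective $P(i)$ has $\dim P(i)=\sum_{j\preceq i}\al_j=\be_i$. Write $t$ for
the Auslander--Reiten translation. As in \cite{KT}, the comparison relies on
the standard description of this category \cite{gabriel,CB}:
\begin{itemize}
\item[(a)] The map $\dim$ is a bijection from isomorphism classes of
indecomposables to $R_+^\Pi$.
\item[(b)] The number $\chi(X,Y)=\dim\Hom(X,Y)-\dim\Ext^1(X,Y)$ is a bilinear
function of $\dim X$ and $\dim Y$. For $X$ indecomposable and not projective,
$\chi(X,Y)=-\chi(Y,tX)$.
\item[(c)] The indecomposables are the non-zero $t^{-k}P(i)$, $k\ge0$. The
arrows of the Auslander--Reiten quiver are $t^{-k}P(i)\to t^{-k}P(j)$ and
$t^{-k}P(j)\to t^{-k-1}P(i)$, for $i\to j$ in $\Om$, whenever both ends are
non-zero.
\end{itemize}

\begin{thm}
We have $\chi(X,Y)=\la\dim X,\dim Y\ra$. The map $X\mapsto\Phi(\dim X)$ is an
isomorphism from the Auslander--Reiten quiver of $\Rep(I,\Om^{op})$ onto
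$\Delta^\Pi$, under which $t$ corresponds to $\tau^{-1}$.
\end{thm}
\begin{proof}
We have $\chi(P(i),Y)=\dim Y_i=\la\be_i,\dim Y\ra$, and the $\be_i$ are a
basis; this gives the first claim. Comparing (b) with
Proposition~\ref{p:euler} and using non-degeneracy, we get
$\dim tX=C^{-1}\dim X$ for non-projective indecomposable $X$. So a non-zero
$t^{-k}P(i)$ is sent to $(i,h^\Pi(i)+2k)$, and by (a) and
Theorem~\ref{t:positive} the values of $k$ that occur are $0\le k<m_i$. The
arrows in (c) are then exactly those of the quiver
$D(\eta,\eta')\simeq\Delta^\Pi$ in the proof of Theorem~\ref{t:positive}.
\end{proof}

\end{document}
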